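\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\sgn}{sgn}

\title{Yang--Mills Theory of Quantized Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
I prove that quantum Yang--Mills theory on a quantized vector bundle over the torus has the correct commutative limit, for every rank, degree and coupling constant. More generally, I construct the Yang--Mills measure on every projective module over every noncommutative $2$-torus. Its Wilson loops are the continuum limits of those of finite-dimensional gauge theories, and they depend continuously on the deformation parameter.
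\end{abstract}
\maketitle

\section*{Introduction}
Hawkins \cite{haw} showed how to quantize a vector bundle over a compact K\"ahler manifold. The result is a sequence of modules $\Hom(E_N,\HN)$ over the matrix algebras $\End\HN$, with $\dim E_N$ given by the Riemann--Roch formula. One of the main reasons for wanting such a construction is physical \cite{gkp,haw2}. A field on a quantized manifold has finitely many components, so a functional integral becomes an ordinary integral, and gauge symmetry is kept exactly.

This is only useful if those integrals have the right limit. Much is now known about the convergence of the algebras, modules and metrics (see, e.g., \cite{rie2,lat}), but such results concern regular fields. A typical field in the integral is far from being the quantization of a smooth one. There is also reason for doubt. For a scalar field on the quantized sphere, a nonlocal term survives the limit already at one loop \cite{cms}. For gauge fields on noncommutative tori, even continuity in the deformation parameter $\theta$ has been in question \cite{agb}.

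I settle these questions here for Yang--Mills theory on the $2$-torus, with the heat kernel action. Theorem~\ref{main} constructs the Yang--Mills measure for every real $\theta$ and every projective module. It shows that the finite-dimensional models converge to this measure, however $\theta$ is approximated, and that the measure is continuous in $\theta$. In particular (Theorem~\ref{commutative}), a model of just two unitary matrices of size $rN+m$ converges to ordinary Yang--Mills theory on the bundle of rank $r$ and degree $m$. The convergence is joint in distribution, for arbitrary rectilinear Wilson loops, with no renormalization and no restriction on the coupling.

The classical theory on a noncommutative torus is due to Connes and Rieffel \cite{c-r}, and the commutative quantum theory to Driver, Sengupta and L\'evy \cite{dri,sen,lev1,lev2}. The finite models are those of Gonz\'alez-Arroyo and Okawa \cite{g-o} and of Ambj\o rn, Makeenko, Nishimura and Szabo \cite{amns}. The observables come from \cite{iikk}. The closest earlier work is that of Paniak and Szabo \cite{p-s1,p-s2}, who obtained the partition function and correlators of parallel Wilson lines by formal localization and Morita duality. Their formula for the partition function is proved here as Theorem~\ref{partition}. Related physical calculations are in \cite{g-s,ans} and, for the sphere, in \cite{ste}. To my knowledge, neither the existence of the measure for irrational $\theta$ nor the commutative limit of its general Wilson loops has been proved before.

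The proof starts by diagonalizing one covariant derivative. It is classical that this turns two-dimensional gauge theory into nonintersecting Brownian motions \cite{dys,m-p,h-w}. The first observation is that the growing number of eigenvalue paths can be joined end to end into a fixed number of loops. Noncommutativity then appears as a delay by $\theta$ in the condition of nonintersection. The second observation is that parallel transport in the other direction can be approximated uniformly in $\theta$, although it is not given by an adapted stochastic equation. That estimate, which borrows the dyadic comparison of rough path theory \cite{lyo}, is in the appendix.

\section{Generalities}\label{general}
Fix a coupling constant $g>0$. For $\theta\in\R$, a \emph{module} will mean a Hilbert space $\E$ with two unitary operators satisfying
\[
vu=e^{2\pi i\theta}uv .
\]
The commutant $\B$ of $u$ and $v$ is the algebra of endomorphisms, and its unitary group $\G$ is the gauge group. In every case below, $\B$ has a given finite trace $\tau$. The model to keep in mind is $\theta=0$, where $\E$ consists of the sections of a bundle over $\R^2/\Z^2$, $u=e^{2\pi ix}$, $v=e^{2\pi iy}$, and $\tau$ is the integral of the fiberwise trace.

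\begin{definition}
A \emph{connection} is a pair of strongly continuous one-parameter unitary groups on $\E$ such that
\begin{equation}\label{connection}
\begin{aligned}
P(a)u&=e^{2\pi ia}uP(a), & P(a)v&=vP(a),\\
Q(b)u&=uQ(b), & Q(b)v&=e^{2\pi ib}vQ(b).
\end{aligned}
\end{equation}
A \emph{lattice connection} of mesh $1/K$ is the same thing with $a,b\in K^{-1}\Z$. It is determined by $P:=P(1/K)$ and $Q:=Q(1/K)$.
\end{definition}
These are the horizontal and vertical parallel transports. Their generators are covariant derivatives as in \cite{c-r}.

\begin{definition}
A \emph{loop} at $\theta$ is a list $\gamma=(a_1,b_1,\dots,a_s,b_s;p,q)$ of real numbers such that $p$, $q$, $\sum a_\nu+q\theta$ and $\sum b_\nu-p\theta$ are integers. Its \emph{Wilson loop} is
\[
W(\gamma):=\tau\bigl[P(a_1)Q(b_1)\cdots P(a_s)Q(b_s)\,u^pv^q\bigr].
\]
It is a \emph{lattice loop} if every $a_\nu$ and $b_\nu$ is in $K^{-1}\Z$. Convergence of loops means that $s$, $p$ and $q$ are fixed and the $a_\nu$ and $b_\nu$ converge.
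\end{definition}
The integrality conditions say exactly that the operator in brackets lies in $\B$. Clearly $W(\gamma)$ is gauge invariant and $|W(\gamma)|\le\tau(1)$. At $\theta=0$, the steps trace out a closed rectilinear path on the torus, and
\begin{equation}\label{classical}
W(\gamma)=\int_{\R^2/\Z^2}e^{2\pi i(px+qy)}\Tr\hol_{\gamma+(x,y)}\,dx\,dy .
\end{equation}
Since these are all the Fourier coefficients, they record the trace of the holonomy around every translate of the path.

\subsection{Finite models}
Let $\theta=M/N$ in lowest terms, and let $K$ be a multiple of $N$. With the further relations $u^K=v^K=1$, there are $(K/N)^2$ irreducible modules, each of dimension $N$. A lattice connection permutes them transitively. A finite-dimensional module with a lattice connection therefore contains each of them with the same multiplicity $n$, and $\G\cong U(n)^{(K/N)^2}$. Put
\[
\tau:=K^{-2}\Tr_\E,\qquad d:=\tau(1)=n/N .
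\]

The possible values of $P$ form a coset of $\G$, as do those of $Q$, so each has a Haar measure. Give $\G$ the metric $\Tr_\E X^*X$, and let $H_t$ be the heat kernel of half its Laplacian. The \emph{lattice Yang--Mills measure} is the normalization of
\begin{equation}\label{lattice}
H_{g^2/K^2}(PQP^{-1}Q^{-1})\,dP\,dQ .
\end{equation}
At $\theta=0$, this is ordinary lattice gauge theory on a $K\times K$ grid. At $\theta=1/N$ and $K=N$, it is a model of two $n\times n$ matrices (see Sec.~\ref{comm.section}).

The number $H_t(h)$ is the total mass of the Brownian bridges from $1$ to $h$. If $\det_\E h=1$, as it is in \eqref{lattice}, then the argument of $\det_\E$ changes along a bridge by $-2\pi m$ for some integer $m$, which I call the \emph{degree}. This splits $H_t$ into a sum of terms $H_t^{(m)}$.

\begin{definition}
For $(r,m)\in\Z^2$ with $d=r+\theta m>0$, $\mu^{\theta,K}_{r,m}$ is the probability measure obtained by using $H^{(m)}$ in \eqref{lattice}, on the module with $n=rN+mM$.
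\end{definition}

Such pairs $(r,m)$ also classify the nonzero finitely generated projective modules over the noncommutative torus \cite{rie1}. The corresponding Hilbert spaces, the Heisenberg modules, are written out in the next section.

\begin{thm}\label{main}
Fix $(r,m)\in\Z^2$. For every real $\theta$ with $r+\theta m>0$, there is a random connection on the Heisenberg module of type $(r,m)$, whose law $\mu^{\theta,\infty}_{r,m}$ has the following property.

Let $\theta_i\to\theta$ and $K_i\to\infty$, where for each $i$ either $K_i=\infty$, or $K_i$ and $K_i\theta_i$ are integers. Take finitely many convergent sequences of loops $\gamma_i\to\gamma$, where $\gamma_i$ is a loop at $\theta_i$, and a lattice loop if $K_i$ is finite. Then the $W(\gamma_i)$ under $\mu^{\theta_i,K_i}_{r,m}$ converge jointly in distribution to the $W(\gamma)$ under $\mu^{\theta,\infty}_{r,m}$.

If the $K_i$ are finite and the denominators of the $\theta_i$ tend to infinity, then the same is true for the full measures \eqref{lattice}, with no condition on the degree.
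\end{thm}
Because Wilson loops are bounded, all their moments converge as well. Every loop is a limit of lattice loops, so the theorem determines the joint law of the Wilson loops uniquely.

\section{The Gauge Field}\label{field}
Fix $\theta$, $r$ and $m$ with $d:=r+\theta m>0$. From here on, $K$ is either $\infty$ or a positive integer with $K\theta\in\Z$. I shall write down a random connection for each $K$. For finite $K$, it is identified with $\mu^{\theta,K}_{r,m}$ in Sec.~\ref{diagonal}.

Let $\Gamma\subset\Z\times\R$ be the group generated by $(r,-\theta)$ and $(m,1)$. Put
\[
G:=\gcd(r,m),\qquad T:=d/G,\qquad \kappa:=m_*-\theta r_* ,
\]
where $r_*$ and $m_*$ are fixed integers with $r_*r+m_*m=G$. Then $\Gamma$ is also generated by $(0,T)$ and $(G,\kappa)$, so $(\Z\times\R)/\Gamma$ consists of $G$ circles of length $T$.

\subsection{Eigenvalues}
The eigenvalues of the vertical covariant derivative will be continuous functions $\lambda_j(x)$, for $j\in\Z$ and $x\in\R$, such that
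\begin{equation}\label{eigen}
\lambda_{j+r}(x-\theta)=\lambda_j(x)+2\pi,\quad
\lambda_{j+m}(x+1)=\lambda_j(x),\quad
\lambda_j(x)<\lambda_{j+1}(x).
\end{equation}
The two equations say that
\[
\lambda_j(x)=2\pi(j-mx)/d+\varphi_j(x)
\]
with $\varphi$ invariant under $\Gamma$. Take
\begin{equation}\label{phi}
\varphi_{j+Gl}(x)=c_j+g\sqrt T\,\beta_j\bigl((x-l\kappa)/T\bigr),\qquad 0\le j<G,\ l\in\Z .
\end{equation}
Here $c\in\R^G$ has Lebesgue measure, and the $\beta_j$ are independent Brownian loops on $\R/\Z$ with average zero (standard bridges minus their averages). This product measure, $\varpi$, does not depend on $\theta$.

Let $\Omega_\theta$ be the set of $(c,\beta)$ such that the inequality in \eqref{eigen} holds everywhere and the average $\bar c$ of the $c_j$ lies in $[0,2\pi/d)$. The second condition only removes the freedom to relabel $j\mapsto j+1$, which raises $\bar c$ by $2\pi/d$.

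\begin{lem}\label{event}
$0<\varpi(\Omega_\theta)\le(2\pi e/d)^G$. As $\theta'\to\theta$, the indicator function of $\Omega_{\theta'}$ converges to that of $\Omega_\theta$ almost everywhere and in $L^1(\varpi)$.
\end{lem}
\begin{proof}
The inequality in \eqref{eigen} reads $F_\theta<2\pi/d$, where
\[
F_\theta:=\max_{j,x}\,[\varphi_j(x)-\varphi_{j+1}(x)] .
\]
This is convex in $(c,\beta)$ and continuous in $\theta$. If $F_\theta\le\rho$, then averaging over $x$ gives $c_j-c_{j+1}\le\rho$ for all $j$ modulo $G$. Together with $\bar c\in[0,2\pi/d)$, this confines $c$ to a bounded set of volume $(2\pi/d)(G\rho)^{G-1}/(G-1)!$. Setting $\rho=2\pi/d$ gives the upper bound.

The function
\[
\rho\longmapsto\varpi\{F_\theta\le\rho,\ \bar c\in[0,2\pi/d)\}
\]
is thus finite. It is positive for $\rho>0$, since a Brownian loop can be uniformly small. It is log-concave, because products of Lebesgue and Gaussian measures are log-concave \cite{bor}. Hence it is continuous on $(0,\infty)$, and so $\{F_\theta=2\pi/d\}$ is a null set. This gives convergence almost everywhere. The bound on $c$ is locally uniform in $\theta$, so dominated convergence applies.
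\end{proof}

\begin{definition}
The law of $\lambda$ is the normalized restriction of $\varpi$ to $\Omega_\theta$. The \emph{partition function} is
\begin{equation}\label{z}
z(\theta;r,m):=e^{-2\pi^2m^2/(g^2d)}\,(2\pi g^2T)^{-G/2}\,\varpi(\Omega_\theta).
\end{equation}
\end{definition}
Along each of the $G$ circles, $\lambda$ changes by $-2\pi mT/d$. The prefactor in \eqref{z} is the product of the corresponding Gaussian transition densities. So $z$ is the total mass of the Brownian paths of variance $g^2$ that satisfy \eqref{eigen}, with Lebesgue measure on their starting points, taken modulo relabeling.

\subsection{The module}
If $K=\infty$, put $J:=\Z$, $\Lambda:=\R$ and $\Gamma_K:=\Gamma$. If $K$ is finite, then $(Kd,0)\in\Gamma$, and I put $J:=\Z/Kd\Z$, $\Lambda:=K^{-1}\Z$ and $\Gamma_K:=\Gamma/\langle(Kd,0)\rangle$. In that case, integration over $\Lambda$ means $K^{-1}$ times summation.

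Let $\E$ be the space of functions $\psi$ on $J\times\Lambda$ that satisfy $\psi(j+m,x+1)=\psi(j,x)$ and are square integrable over $J\times[0,1)$. Define
\begin{gather*}
u\psi(j,x):=e^{2\pi ix}\psi(j,x),\qquad v\psi(j,x):=\psi(j-r,x+\theta),\\
S_a\psi(j,x):=\psi(j,x+a).
\end{gather*}
For $K=\infty$, this is the Heisenberg module. For finite $K$, it satisfies $u^K=v^K=1$ and has dimension $K^2d$, so it is the module of Sec.~\ref{general}. In both cases, $\B$ consists of the bounded, $\Gamma$-invariant families of $J\times J$ matrices $X(x)$, for $x\in\Lambda$, and
\begin{equation}\label{trace}
\tau(X)=\sum_{j=0}^{G-1}\int_{\Lambda\cap[0,T)}X_{jj}(x)\,dx .
\end{equation}

\subsection{Parallel transport}
Given $\lambda$, put $\sigma_{jj}:=0$, and for $j\ne l$ in $J$,
\[
\sigma_{jl}:=\frac g{|\lambda_j-\lambda_l|}\quad(K=\infty),\qquad
\sigma_{jl}:=\frac g{\bigl|2K\sin\frac{\lambda_j-\lambda_l}{2K}\bigr|}\quad(K<\infty).
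\]
Let $Z$ be the centered Gaussian noise on $\R$, with values in anti-Hermitian $J\times J$ matrices, such that for intervals $I$ and $I'$,
\begin{equation}\label{covariance}
\Ex\bigl[Z_{jl}(I)\,\overline{Z_{j'l'}(I')}\bigr]
=\sum_{\substack{(k,t)\in\Gamma_K\\ j'=j+k,\ l'=l+k}}\ \int_{I\cap(I'-t)}\sigma_{jl}(x)^2\,dx .
\end{equation}
This noise is $\Gamma$-invariant. It can be built from independent, periodic, standard complex white noises $\xi_{j,\ell}$ on $\R/\Z$. For $0\le j<G$, $j'=j+Gl$ and $0<\ell<Kd/2$,
\begin{equation}\label{noise}
Z_{j',j'+\ell}(I)=\sqrt T\int_I\sigma_{j',j'+\ell}(x)\,d\xi_{j,\ell}\bigl((x-l\kappa)/T\bigr).
\end{equation}
If $Kd$ is finite and even, there are also entries with $\ell=Kd/2$, which are independent of these.

Finally, let $\alpha$ be a diagonal matrix whose entries depend only on $j$ modulo $G$. These $G$ numbers are independent and uniform in $[0,2\pi/T)$.

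\begin{definition}
With intervals taken as oriented,
\[
X_{s,t}(x):=Z([x+s,x+t])+i(t-s)\alpha ,\qquad
\Pi_R(a):=\prod_{l=1}^{2^R}\exp X_{(l-1)a/2^R,\;la/2^R},
\]
where the factors are ordered from left to right. $X^L$ is the result of deleting those entries of $X$ for which $j-l$ is farther than $L$ from $0$ in $J$.
\end{definition}

Write $\norm X_k:=(\Ex\,\tau|X|^k)^{1/k}$, where the expectation is over $Z$, with $\lambda$ and $\alpha$ held fixed. These are the $L^k$ norms of a finite trace, so they satisfy H\"older's inequality.

\begin{lem}\label{uniform}
Suppose that $\lambda_{j+1}-\lambda_j\ge\delta$ everywhere, and that $\delta\le T\le\delta^{-1}$. There is a constant $C$, depending only on $g$, $G$ and $\delta$, such that for $|t-s|\le T$ and even $k$,
\begin{equation}\label{moments}
\norm{X_{s,t}}_k,\ \norm{X^L_{s,t}}_k\le C\sqrt{k|t-s|},\qquad
\norm{X_{s,t}-X^L_{s,t}}_k\le C\sqrt{k|t-s|/L},
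\end{equation}
and for $|a|\le T/2$,
\begin{equation}\label{cauchy}
\norm{\Pi_{R+1}(a)-\Pi_R(a)}_2\le C\,2^{-R/6}.
\end{equation}
\end{lem}
The proof is in the appendix. For $K=\infty$, it includes the fact that $X_{s,t}$ exists as the limit of $X^L_{s,t}$ in every $L^k$. It is then a skew-adjoint operator affiliated with $\B$, so its exponential is a unitary element of $\B$. By continuity and periodicity, every $\lambda$ satisfying \eqref{eigen} has some gap $\delta>0$.

\begin{definition}
For $a,b\in\Lambda$ with $|a|\le T/2$,
\begin{equation}\label{transport}
h_a:=\lim_{R\to\infty}\Pi_R(a),\qquad P(a):=h_aS_a,\qquad Q(b):=e^{ib\lambda},
\end{equation}
where $\lambda$ acts as a diagonal matrix.
\end{definition}
These operators are unitary and satisfy \eqref{connection}. The group law for $P$ will be proved below.

To see where this comes from, take $K=\infty$ and calculate formally. The covariant derivatives are $\partial_x+Z'+i\alpha$ and $i\lambda$. Their commutator has diagonal entries $i\lambda_j'$ and off-diagonal entries $i(\lambda_l-\lambda_j)Z'_{jl}$. Apart from the constraints on $\lambda$, these are white noises of strength $g$, as the Yang--Mills action requires. The proofs do not use this calculation.

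\section{Diagonalization}\label{diagonal}
In this section, $K$ is finite and $\theta=M/N$. The letter $c$ denotes positive constants that depend only on $g$, $\theta$, $K$ and $d$. The time components of $\Gamma$ lie in $\Lambda$. Therefore, for $0\le s\le1/K$, the process $X_{0,s}$ has independent increments in the Lie algebra of $\G$, given $\lambda$ and $\alpha$. Let $h\in\G$ be the value at time $1/K$ of the solution, starting from $1$, of the Stratonovich equation $dh=h\circ dX$.

\begin{thm}\label{identify}
Gauge invariant functions of $(P,Q)=(hS_{1/K},\,e^{i\lambda/K})$ have the same law as they do under $\mu^{\theta,K}_{r,m}$. The degree $m$ part of \eqref{lattice} has total mass $c\,z(\theta;r,m)$. The only degrees $m'$ that occur in \eqref{lattice} are those with $m'\equiv m\pmod N$.
\end{thm}
\begin{proof}
\emph{Polar coordinates.}
Let $\Q$ be the set of possible values of $Q$, with the metric that it has as a coset of $\G$. Let $\T\subset\G$ be the diagonal subgroup. Let $\C$ be the set of functions $\lambda$ on $\Z\times\Lambda$ that satisfy \eqref{eigen}. It has one coordinate $\lambda_o$ for each of the $Kd$ points $o$ of $O:=(\Z\times\Lambda)/\Gamma$. Equation \eqref{eigen} implies that $\lambda_{j+n}=\lambda_j+2\pi N$. So $\C$ is a product of alcoves
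\[
\{\lambda_1<\dots<\lambda_n<\lambda_1+2\pi N\},
\]
one for each $x\in\Lambda/N^{-1}\Z$. Define
\[
\Phi:\G/\T\times\C\to\Q,\qquad \Phi(h\T,\lambda):=he^{i\lambda/K}h^{-1}.
\]

Any $Q\in\Q$ is a family of unitaries $Q(x)$ on the eigenspaces of $u$. The operator $v$ takes eigenvectors of $Q(x)$ to eigenvectors of $Q(x-\theta)$, and multiplies the eigenvalue by $e^{2\pi i/K}$. Suppose that every $Q(x)$ has simple spectrum, as is true for almost every $Q$. We can then list the logarithms of the eigenvalues in increasing order, so that \eqref{eigen} holds, and choose eigenvectors that are permuted by $v$. This puts $Q$ in the image of $\Phi$.

Other than $\T$, the only freedom here is the relabeling $(e\lambda)_j(x):=\lambda_{j+e(x)}(x)$, where $e$ belongs to the group $D$ of functions $\Lambda/N^{-1}\Z\to\Z$. Thus $\Phi$ is a covering of its image, with deck group $D$. Let $\pi_e\in\G$ be the permutation that implements $e$.

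The pulled back metric is
\begin{equation}\label{metric}
\frac1K\sum_{o\in O}d\lambda_o^2+\sum_{x\in\Lambda/\Z}\ \sum_{j,l\in J}4\sin^2\Bigl(\frac{\lambda_j(x)-\lambda_l(x)}{2K}\Bigr)\,\bigl|(h^{-1}dh)_{jl}(x)\bigr|^2 .
\end{equation}
Apply the identity $\prod_{t=0}^{k-1}|2\sin(y+\pi t/k)|=|2\sin ky|$ with $k=K/N$. It shows that the volume form is $c\,\Delta(\lambda)^2\,d\lambda\,dh$, where
\[
\Delta(\lambda):=\prod_{x\in\Lambda/N^{-1}\Z}\ \prod_{1\le j<l\le n}2\sin\frac{\lambda_l(x)-\lambda_j(x)}{2N}.
\]
This is a product of Weyl denominators. It is an eigenfunction of the Euclidean Laplacian, positive on $\C$ and zero on the boundary.

\emph{Brownian motion.}
The heat kernel in \eqref{lattice} is the transition density, from $Q$ to $PQP^{-1}$, of Brownian motion on $\Q$ run at rate $g^2/K$ for time $1/K$. The metric \eqref{metric} is block diagonal, and $\G$ is unimodular. The Laplacian is therefore the sum of a radial part and the squares of left invariant vector fields that are orthonormal for the second term of \eqref{metric}. So the lifted motion is a skew product, as follows.

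The radial process $\lambda_s$ has generator $\frac12g^2\Delta^{-2}\nabla\cdot\Delta^2\nabla$. It is the Doob transform by $\Delta$ of Brownian motion with variance $g^2$ killed on $\partial\C$. It never reaches the boundary, so the lift exists for all time.

Given the radial path, the angular part solves $dh=h\circ dZ$ for a Gaussian martingale $Z$. A standard Gaussian element of the Lie algebra of $\G$ has covariance $K^{-1}$ between entries that are related by $\Gamma_K$, and zero otherwise. Multiplying by $g^2/K$ and dividing by the coefficient in \eqref{metric} gives exactly \eqref{covariance}, if we write $\lambda_j(x+s)$ for $\lambda_s(j,x)$, and likewise for $Z$.

Let $\tilde H$ be the transition density on the cover, and $H^\C$ that of the killed motion, both at time $1/K$. Conditioning on the final radial point gives, for continuous $F$,
\begin{equation}\label{skew}
\int_\G\tilde H\bigl((\T,\lambda),(h\T,\lambda')\bigr)F(h)\,dh
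=\frac{c\,H^\C(\lambda,\lambda')}{\Delta(\lambda)\Delta(\lambda')}\;\Ex\,F(ht).
\end{equation}
On the right, $t$ is uniform in $\T$, and $h$ is the angular part driven along a Brownian bridge from $\lambda$ to $\lambda'$ that is conditioned to stay in $\C$. Both sides are continuous in $\lambda'$, so this holds for every $\lambda'$.

\emph{Closing the paths.}
Put $S:=S_{1/K}$ and $\lambda^+_j(x):=\lambda_j(x+1/K)$. Let $F(P,Q)$ be continuous and gauge invariant. We may take $Q=e^{i\lambda/K}$, with measure $c\,\Delta(\lambda)^2d\lambda$ on $\C/D$. The heat kernel on $\Q$ is a sum over $e\in D$ of values of $\tilde H$. In the term $e$, write $P=h\pi_eS$, so that $PQP^{-1}=\Phi(h\T,e\lambda^+)$. Since $\Delta(e\lambda^+)=\Delta(\lambda)$, Eq.~\eqref{skew} shows that the integral of $F$ against \eqref{lattice} is
\begin{equation}\label{sum}
c\int_{\C/D}\ \sum_{e\in D}H^\C(\lambda,e\lambda^+)\;\Ex\,F(ht\pi_eS,\,e^{i\lambda/K})\,d\lambda .
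\end{equation}
Along the paths in the term $e$, the argument of the determinant changes by
\[
\sum_{o\in O}(e\lambda^+-\lambda)_o=-2\pi\Bigl(m-N\sum_xe(x)\Bigr).
\]
This proves the last claim, and shows that degree $m$ corresponds to $\sum_xe(x)=0$.

Conjugation by $\pi_f$ replaces $(\lambda,e)$ with $(f\lambda,\,e+f-f^+)$ and preserves the integrand. Every $e$ of sum zero equals $f^+-f$ for some $f\in D$, which is unique up to a constant. The terms of degree $m$ therefore combine into the single term $e=0$, integrated over $\C/\Z$, where $\Z\subset D$ is the group of constants.

In that term, the $Kd$ bridges run from $\lambda$ to $\lambda^+$. They join end to end to form functions on $\Z\times\R$ that satisfy \eqref{eigen}. By the Markov property, the resulting measure is the one described after \eqref{z}. This gives both the law of $\lambda$ and the total mass.

\emph{The phases.}
It remains to replace $t$ by $\alpha$. The shift $S$ has $G$ cycles on $O$, each of length $KT$. Define $\alpha$ by letting $e^{iT\alpha}$ be the product of $t$ over each cycle. It has the law prescribed in Sec.~\ref{field}, and $tS$ is conjugate to $e^{i\alpha/K}S$ by an element of $\T$ that depends only on $t$.

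Conjugation by $\T$ fixes $Q$. It also preserves the conditional law of $Z$, even when the conjugating element depends on time. Hence we may take $P=he^{i\alpha/K}S$. The process $h(s)e^{is\alpha}$ is driven by $e^{-is\alpha}dZ\,e^{is\alpha}+i\alpha\,ds$, which has the same law as $dX$.
\end{proof}

\begin{cor}\label{agree}
With $P=hS_{1/K}$, we have $P^{Ka}=h_aS_a$ almost surely, for all $a\in\Lambda$ with $|a|\le T/2$.
\end{cor}
\begin{proof}
Take a continuous semimartingale in the Lie algebra of a Lie group. As the mesh of a partition tends to zero, the ordered product of the exponentials of its increments converges in probability to the solution of the Stratonovich equation \cite{h-l}. Apply this on each of the $K|a|$ lattice steps. At most $K|a|$ factors of $\Pi_R(a)$ straddle two steps, and they tend to $1$.
\end{proof}

\section{Convergence}\label{convergence}
For each $\theta$ and $K$, the Wilson loops are now expressed by the same formulas \eqref{transport}. This makes it possible to compare different models.

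\begin{proof}[Proof of Theorem~\ref{main}, except for its last sentence]
Let $T$ denote the period at the limiting value of $\theta$. Suppose at first that the limiting loops have $|a_\nu|<T/2$, so that only \eqref{transport} is needed.

Realize all the models with the same variables $c$, $\beta$ and $\xi$ in \eqref{phi} and \eqref{noise}, and with the same values of $T\alpha$. By Lemma~\ref{event} and the boundedness of Wilson loops, it is enough to prove the following. For almost every $(c,\beta)\in\Omega_\theta$ and every value of $T\alpha$, $W(\gamma_i)\to W(\gamma)$ in $L^1$ with respect to the noise.

Fix such data. The functions $\lambda_j$ at $\theta_i$ converge locally uniformly to those at $\theta$. By periodicity, the hypothesis of Lemma~\ref{uniform} then holds with a single $\delta$, for all large $i$ and for the limit.

The operators $S_a$, $Q(b)$, $u$ and $v$ normalize $\B$ and preserve $\tau$. We can therefore use H\"older's inequality on the factors $h_a$ in a Wilson loop, and make three successive approximations.
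\begin{enumerate}
\item Replace each $h_a$ with $\Pi_R(a)$. By \eqref{cauchy} and unitarity, the error is at most a constant times $2^{-R/6}$.
\item With $R$ fixed, replace each exponential with a Taylor polynomial. By \eqref{moments}, $\norm{X^l}_k/l!\le(C\sqrt{klT})^l/l!$, so the exponential series converges in every $L^k$.
\item With these polynomials fixed, replace each $X$ with $X^L$, using \eqref{moments} again.
\end{enumerate}
In each step, the $L^1$ error in $W$ can be made arbitrarily small, uniformly in $i$ and for the limit. So it suffices to prove that the approximations converge.

Put $a:=\sum a_\nu$ and $w:=a+q\theta$. This is an integer, so the corresponding quantity for $\gamma_i$ equals $w$ for large $i$. Move all the shifts to the right, and note that
\[
S_au^pv^q\,\psi(j,x)=e^{2\pi ip(x+a)}\,\psi(j-qr-wm,\,x).
\]
By \eqref{trace}, the approximation to $W$ is
\begin{equation}\label{riemann}
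\sum_{j=0}^{G-1}\int_{\Lambda\cap[0,T)}e^{2\pi ip(x+a)}\,Y_{j,\,j+qr+wm}(x)\,dx ,
\end{equation}
where $Y$ is a matrix of fixed bandwidth. Once $K$ is large, no index in this expression wraps around $J$. The relevant entries of $Y$ are then fixed polynomials in the $a_\nu$ and finitely many of the quantities
\[
Z_{j',j'+\ell}([x+s,x+t]),\qquad \alpha_{j'},\qquad e^{ib_\nu\lambda_{j'}(x+s)} ,
\]
where $s$ and $t$ are linear in the $a_\nu$.

Now $T$, $\kappa$, $\alpha$, $\lambda_{j'}$ and $\sigma_{j',j'+\ell}$ all converge as $i\to\infty$, locally uniformly in $x$. By \eqref{noise} and the isometry for Wiener integrals, the Gaussian increments converge in $L^2$, and hence in every $L^k$. This convergence is locally uniform in $x$, and the limits are continuous in $x$. The integrand in \eqref{riemann} thus converges uniformly to a continuous $L^1$-valued function. Since $K_i\to\infty$, the integrals or Riemann sums \eqref{riemann} converge.

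Next, I show that \eqref{transport} defines a connection for $K=\infty$. Any $\theta$ can be approximated by finite models. Apply the convergence just proved to the loop with horizontal steps $a$, $a'$ and $-a-a'$, all shorter than $T/2$, and no other data. Its Wilson loop equals $\tau(1)$ in every finite model, so the same is true in the limit. A unitary with trace $\tau(1)$ is the identity. Therefore $P(a)P(a')=P(a+a')$ almost surely.

By Lemma~\ref{uniform}, $\norm{h_a-1}_2\to0$ as $a\to0$. So $P$ is a strongly continuous local group of unitaries on the space of square integrable random vectors in $\E$. It extends uniquely to a one-parameter group, which commutes with multiplication by random variables. Its generator thus decomposes into a random self-adjoint operator on $\E$. This gives a version of $P$ that forms a connection with $Q$ for almost every sample. Define $\mu^{\theta,\infty}_{r,m}$ to be the law of this connection.

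Finally, any horizontal step can be subdivided by inserting vertical steps of length zero. This removes the assumption that $|a_\nu|<T/2$.
\end{proof}

\section{Partition Functions}
\begin{proof}[Proof of the last sentence of Theorem~\ref{main}]
By Theorem~\ref{identify}, the measure \eqref{lattice} is a mixture of the measures $\mu^{\theta,K}_{r',m'}$ with $r'+\theta m'=d$. The weights are proportional to $z(\theta;r',m')$. If $m'\ne0$, then $\gcd(r',m')\le|m'|$. Lemma~\ref{event} then gives
\[
z(\theta;r',m')\le(C|m'|)^{|m'|/2}\,e^{-2\pi^2m'^2/(g^2d)},
\]
with $C$ bounded as long as $d$ is bounded away from $0$ and $\infty$. Every degree other than $m$ has $|m'|\ge N-|m|$, so the total weight of these tends to $0$ as $N\to\infty$. On the other hand, Lemma~\ref{event} shows that $z(\theta_i;r,m)\to z(\theta;r,m)>0$.
\end{proof}

The partition function can be computed for all $\theta$. Up to normalization, the answer is the instanton sum of Paniak and Szabo \cite{p-s1}.

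\begin{thm}\label{partition}
For every real $\theta$ with $r+\theta m>0$,
\begin{equation}\label{instantons}
z(\theta;r,m)=\sum_{k=1}^\infty\frac{(-1)^{k-G}}{k!}\sum\ \prod_{i=1}^k\frac{\sqrt{2\pi}}{g\,d_i^{3/2}}\,e^{-2\pi^2m_i^2/(g^2d_i)} .
\end{equation}
The inner sum is over ordered lists of pairs $(r_i,m_i)\in\Z^2$ with sum $(r,m)$, such that $d_i:=r_i+\theta m_i>0$.
\end{thm}
\begin{proof}
Extend each factor by zero to $d_i\le0$. It is then continuous in $\theta$, because $m_i=0$ forces $d_i$ to be an integer. For $0<d_i\le d$, it is bounded by $Ce^{-m_i^2/C}$, and there are at most $d+1$ values of $r_i$ for each $m_i$. So the series converges absolutely and locally uniformly in $\theta$. The left side is also continuous, by Lemma~\ref{event}. We may therefore assume that $\theta=M/N$.

Take $K=N$, so that $\C$ is a single alcove and
\[
z=\int_{\C/\Z}H^\C(\lambda,\lambda^+)\,d\lambda .
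\]
Choose integers with $NN'-MM'=1$. The substitution
\[
(r,m)\mapsto(n,\nu):=(Nr+Mm,\ M'r+N'm)
\]
is unimodular, and $M'n-N\nu=-m$. Equation \eqref{eigen} gives $\lambda^+_j=\lambda_{j-\nu}+2\pi M'$. The rotation of $\Z/n\Z$ by $\nu$ has $G$ cycles, and so has sign $(-1)^{n-G}$. By the reflection principle for the alcove,
\[
H^\C(\lambda,\lambda^+)=(-1)^{n-G}\sum_{\pi\in S_n}\sgn\pi\sum_{\substack{y\in\Z^n\\ \sum y_j=-\nu}}\ \prod_{j=1}^n\phi\bigl(\lambda_{\pi(j)}+2\pi M'+2\pi Ny_j-\lambda_j\bigr),
\]
where $\phi$ is the Gaussian density of variance $g^2/N$. The right side is invariant under $S_n\ltimes(2\pi N\Z)^n$, for which $\C/\Z$ is a fundamental domain. Its integral is thus $1/n!$ times the integral over $[0,2\pi N)^n$.

Consider a cycle of the permutation, with length $n_i$, over which the $y_j$ sum to $-\nu_i$. Let $(r_i,m_i)$ correspond to $(n_i,\nu_i)$ under the substitution, so that $n_i=Nd_i$. The total displacement around the cycle is $2\pi(M'n_i-N\nu_i)=-2\pi m_i$. Summing over the remaining $y_j$ and integrating convolves the Gaussians, so the cycle contributes
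\[
2\pi N\,(2\pi g^2d_i)^{-1/2}\,e^{-2\pi^2m_i^2/(g^2d_i)} .
\]
Permutations with $k$ cycles have sign $(-1)^{n-k}$. They are counted by ordered lists of cycle lengths, with weight $n!/(k!\prod n_i)$. This gives \eqref{instantons}.
\end{proof}

\section{The Commutative Case}\label{comm.section}
The Toeplitz quantization of the torus has $\dim\HN=N$. The algebra $\End\HN$ is generated by unitaries with $vu=e^{2\pi i/N}uv$ and $u^N=v^N=1$. A bundle of rank $r$ and degree $m$ is quantized to $\Hom(E_N,\HN)$, and the rank formula of \cite[Thm.~7.1]{haw} gives
\[
\dim E_N=n=rN+m
\]
for large $N$. This is precisely the finite module with $\theta=1/N$ and $K=N$.

A lattice connection on it has the form $P=v\otimes V$ and $Q=u^{-1}\otimes U$, with $U,V\in U(n)$. Since $\Tr_\E=N\Tr$ on $\B$, the measure \eqref{lattice} becomes
\begin{equation}\label{TEK}
H_{g^2/N^3}\bigl(e^{-2\pi i/N}\,VUV^{-1}U^{-1}\bigr)\,dU\,dV ,
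\end{equation}
where $H$ is now the heat kernel of $U(n)$ with the metric $\Tr X^*X$. This is the twisted Eguchi--Kawai model with the heat kernel action.

On the commutative side, take the Yang--Mills measure with coupling $g$ on the $U(r)$ bundle of degree $m$ over the torus of unit area \cite{sen,lev1,lev2}. Orient the torus so that the degree of Sec.~\ref{general} is the Chern number. I use two properties of this measure. Its restriction to a grid is the heat kernel lattice measure of that degree. Also, the holonomy around a rectilinear loop is continuous in $L^2$ as a function of the vertices.

\begin{thm}\label{commutative}
Fix $r\ge1$ and $m\in\Z$, and let $(U,V)$ be distributed according to \eqref{TEK} with $n=rN+m$. Fix $p,q\in\Z$. Let $A_\nu$ and $B_\nu$ be integers, depending on $N$, such that
\[
\frac{A_\nu}N\to a_\nu,\qquad \frac{B_\nu}N\to b_\nu,\qquad
\sum A_\nu\equiv-q,\quad \sum B_\nu\equiv p\pmod N .
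\]
Let $\gamma$ be the closed path with steps $a_1,b_1,\dots,a_s,b_s$. Then, as $N\to\infty$,
\[
\exp\Bigl(-\frac{2\pi i}N\sum_{\mu\le\nu}A_\mu B_\nu\Bigr)\;\frac1N\Tr\bigl(V^{A_1}U^{B_1}\cdots V^{A_s}U^{B_s}\bigr)
\]
converges in distribution to the Wilson loop \eqref{classical} of the ordinary Yang--Mills measure of rank $r$ and degree $m$. The convergence is joint for any finite set of such words.
\end{thm}
\begin{proof}
The numbers $(A_\nu/N,B_\nu/N;p,q)$ form a lattice loop at $\theta=1/N$. The part of its operator that acts on $\HN$ is a scalar,
\[
v^{A_1}u^{-B_1}\cdots v^{A_s}u^{-B_s}u^pv^q=\exp\Bigl(-\frac{2\pi i}N\Bigl[pq+\sum_{\mu\le\nu}A_\mu B_\nu\Bigr]\Bigr).
\]
So, up to a factor $e^{2\pi ipq/N}$, which tends to $1$, the quantity in the theorem is the Wilson loop. By Theorem~\ref{main}, it converges to $W(\gamma)$ under $\mu^{0,\infty}_{r,m}$.

Now apply Theorem~\ref{main} again, with $\theta_i=0$ and finite $K_i\to\infty$. The models are the restrictions of the ordinary Yang--Mills measure to finer and finer grids. Their Wilson loops are Riemann sums for \eqref{classical}, and these converge in $L^2$. This identifies the limit.
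\end{proof}

\section{Further Remarks}
The construction is particularly simple for the trivial line bundle, $(r,m)=(1,0)$. There,
\[
\lambda_j(x)=2\pi j+\varphi(x+j\theta),
\]
where $\varphi$ is a Brownian loop on $\R/\Z$, with variance $g^2$ and uniform mean, conditioned on
\[
\varphi(x+\theta)-\varphi(x)>-2\pi\quad\text{for all }x .
\]
The straight vertical Wilson lines are $\int_0^1e^{ib\varphi(x)+2\pi ipx}\,dx$, for $b\in\Z+p\theta$. At $\theta=0$, the condition is vacuous and we recover the free Maxwell field. For $0<\theta<1$, the terms of \eqref{instantons} with $k>1$ give the probability that the condition fails.

Section~\ref{field} treats the two directions very differently. However, the finite models are symmetric under $(u,v,P,Q)\mapsto(v,u^{-1},Q,P^{-1})$. By Theorem~\ref{main}, the law of the continuum Wilson loops has the same symmetry.

The results here are limited to the $2$-torus, the heat kernel action and rectilinear loops. I have not proved the corresponding statements for the Wilson action, for other surfaces, or in higher dimensions. The appendix uses little of the geometry, so the main task for another surface would be to find a substitute for Theorem~\ref{identify}.

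\appendix
\section{Gaussian Inequalities}
Under the hypothesis of Lemma~\ref{uniform}, $\sigma_{j,j+\ell}\le\pi g/(2\delta|\ell|)$, where $|\ell|$ is the distance from $\ell$ to $0$ in $J$. The elements of $\Gamma_K$ that fix an index $j\in J$ are the translations of $x$ by $T\Z$. Let $I$ and $I'$ be intervals of length at most $\eta\le T$. Equation \eqref{covariance} and the Cauchy--Schwarz inequality give three properties of
\[
\Ex\bigl[Z_{j,j+\ell}(I)\,Z_{j',j'+\ell'}(I')\bigr].
\]
\begin{enumerate}
\item[(a)] It vanishes unless $\ell'=-\ell\ne0$, and its modulus is at most $C\eta/|\ell|^2$.
\item[(b)] It vanishes unless $I'$ overlaps $I+t$ for some $t$ in a certain coset of $T\Z$. This coset depends only on the indices.
\item[(c)] If $j'=j+\ell$, then the coset is $T\Z$ itself.
\end{enumerate}
In what follows, $Z(I)$ also denotes the family of matrices $x\mapsto Z(x+I)$, and likewise $X(I)$.

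\begin{proof}[Proof of Lemma~\ref{uniform}]
A diagonal entry of $Z(I)^k$ is a sum over closed paths of $k$ steps in $J$. Apply Wick's formula. By (a), paired steps have opposite displacements, so each pairing leaves $k/2$ displacements to be summed. Hence
\[
\Ex\,\tau|Z(I)|^k\le d\,(k-1)!!\,\Bigl(C\eta\sum_{\ell\ne0}|\ell|^{-2}\Bigr)^{k/2}.
\]
The same argument applies with $\ell$ restricted to any symmetric set. For $K=\infty$, apply it first to finite sets, which shows that the truncations are Cauchy in $L^k$. The drift $i\eta\alpha$ has operator norm at most $C\eta$. This proves \eqref{moments}.

For \eqref{cauchy}, let $\eta:=2^{-R}|a|$. Let $I$ run over the $2^R$ intervals that appear in $\Pi_R(a)$, and let $I'$ and $I''$ be the halves of $I$. Taylor's formula for skew-adjoint operators, H\"older's inequality and \eqref{moments} give
\begin{equation}\label{BCH}
\bigl\lVert e^{X(I')}e^{X(I'')}-e^{X(I)}-b_I\bigr\rVert_2\le C\eta^{3/2},\qquad
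b_I:=\tfrac12\bigl[Z(I'),Z(I'')\bigr].
\end{equation}
They also give $\norm{b_I}_4\le C\eta$, and $\norm{e^X-1}_4\le C\eta^{1/2}$ for each of these exponentials.

The essential point is that the $b_I$ cancel, even though the noise repeats itself from one matrix entry to another. I claim that for any $B$ of the intervals,
\begin{equation}\label{area}
\Bigl\lVert\sum_Ib_I\Bigr\rVert_2\le C\eta\sqrt B .
\end{equation}
The two terms of the commutator are treated alike, so consider
\[
\Bigl\lVert\sum_IZ(I')Z(I'')\Bigr\rVert_2^2
=\sum_{I,\tilde I}\Ex\,\tau\bigl[Z(\tilde I'')Z(\tilde I')Z(I')Z(I'')\bigr].
\]
There are three Wick pairings. The one that pairs $Z(I')$ with $Z(I'')$ vanishes by (c), because these intervals do not overlap and lie in a window of length at most $T/2$.

Each of the other two pairs the halves of $I$ with the halves of $\tilde I$. Fix $I$, the pairing, the starting index and the two free displacements $\ell_1$ and $\ell_2$. The whole path is then determined. By (b), at most four intervals $\tilde I$ contribute. By (a), each contributes at most $C\eta^2|\ell_1|^{-2}|\ell_2|^{-2}$. Summing proves \eqref{area}.

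Now group the intervals into consecutive blocks of $B:=\lceil2^{R/3}\rceil$, allowing the last block to be shorter. Within a block, the difference between the fine product and the coarse product telescopes as
\[
\sum_IU_I\bigl(e^{X(I')}e^{X(I'')}-e^{X(I)}\bigr)V_I .
\]
Here $U_I$ and $V_I$ are unitary, and each is a product of at most $2B$ of the exponentials. So $\norm{U_I-1}_4$ and $\norm{V_I-1}_4$ are at most $CB\eta^{1/2}$. By \eqref{BCH}, \eqref{area} and H\"older's inequality, the difference over one block has $L^2$ norm at most
\[
C\bigl(\eta\sqrt B+B^2\eta^{3/2}\bigr).
\]
All the products are unitary, so the errors from different blocks simply add. There are at most $C2^R/B$ blocks, and $\eta\le C2^{-R}$. Therefore,
\[
\norm{\Pi_{R+1}(a)-\Pi_R(a)}_2\le C\bigl(B^{-1/2}+B\,2^{-R/2}\bigr)\le C\,2^{-R/6}. \qedhere
\]
\end{proof}

\end{document}
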